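\documentclass[aps,prd,nofootinbib,amsmath,amssymb]{revtex4}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\sla}[1]{{\not\!#1}}
\newcommand{\ecm}{\,e\,\mathrm{cm}}

\begin{document}

\title{Optimal bounds on the weak properties of the $\tau$ lepton via a spin-0
unparticle or any scalar hidden sector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the weak dipole moments of the $\tau$ lepton induced at one loop by a
spin-0 unparticle and, more generally, by any gauge-singlet scalar sector with
Yukawa couplings. For flavor conserving couplings the unparticle result is
obtained in closed form, and it includes a weak electric dipole moment. We then
show that the dipole moments are bounded, with optimal constants, by the
reduction that the same sector causes in the inclusive $Z\to\tau^+\tau^-$
width. This holds for any spectrum below the cutoff, any number of operators
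and any CP phases. Unless the reduction is canceled by a contact term, LEP data
imply $|a_\tau^W|<2.4\times10^{-7}$ and $|d_\tau^W|<8.8\times10^{-22}\ecm$ for
a cutoff of 1 TeV, with a logarithmic dependence on the cutoff. Both values are
more than three orders of magnitude below the direct limits, and the second is
below the projected sensitivity of FCC-ee. For a single operator we also find,
with no assumption on that contact term, the exact set of values of $d_\tau^W$
compatible with a given electric dipole form factor at a $B$ factory.
\end{abstract}
\maketitle

\section{Introduction}

The magnetic dipole moment (MDM) and the electric dipole moment (EDM) of a
fermion vanish at tree level, apart from the Dirac term, and so they are
sensitive to new particles in loops. The same is true of their counterparts in
the coupling to the $Z$ boson, the weak magnetic and weak electric dipole
moments (WMDM and WEDM). These are measurable for the $\tau$ lepton, whose
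decay products reveal its spin. The standard model (SM) gives
$a_\tau^W\simeq-(2.1+0.6i)\times10^{-6}$ \cite{Bernabeu,Kosnik} and a
negligible $d_\tau^W$.

The best direct limits are still those of ALEPH \cite{ALEPH}:
\begin{align}
|\re a_\tau^W|&<1.1\times10^{-3}, & |\im a_\tau^W|&<2.7\times10^{-3},\nonumber\\
|\re d_\tau^W|&<0.5\times10^{-17}\ecm, & |\im d_\tau^W|&<1.1\times10^{-17}\ecm.
\label{aleph}
\end{align}
For the photon, CMS finds $a_\tau=0.0009^{+0.0032}_{-0.0031}$ \cite{CMS}, and
Belle has measured the electric form factor at $\sqrt{s_B}=10.58$ GeV
\cite{Belle}:
\begin{equation}
d_\tau(s_B)=\big[(-0.62\pm0.63)+i(-0.40\pm0.32)\big]\times10^{-17}\ecm .
\label{belle}
\end{equation}
The projected statistical errors at FCC-ee on the real and imaginary parts of
$2m_\tau d_\tau^W/e$ are $4.5\times10^{-7}$ and $2.7\times10^{-6}$
\cite{DuZ}. It is therefore useful to know which kinds of new physics could
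give a signal. Heavy new physics has been analyzed with effective operators
\cite{Kosnik}, but that analysis does not cover light states or a continuum.

The standard example of a continuum is an unparticle \cite{Georgi}. Moyotl and
Tavares-Velasco \cite{MT} expressed the WMDM and the WEDM due to a spin-0
unparticle as double integrals and evaluated them for benchmark couplings.
They attributed the WEDM to lepton flavor violation (LFV) and found the largest
effects for a scale dimension close to 2. The static moments were studied in
Refs.~\cite{Liao,IltanEDM,MRT}, and the virtual corrections to $Z$ decays in
Ref.~\cite{IltanZ}. For a scalar of definite mass, the photon form factors are
known at all momentum transfers \cite{BCN,Huang,HL,Du}. The width
$\Gamma(Z\to\tau^+\tau^-)$ is known to constrain such scalars in
two-Higgs-doublet models \cite{Chun}. The closest work to ours in this respect
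is Ref.~\cite{Du}, where the virtual correction to the width is used to limit
the photon form factors due to a 2 GeV scalar. The width has also long been
used to bound pointlike dipoles, at the $10^{-3}$ level
\cite{Escribano,GSV}.

Here we derive statements that hold for every spectrum. The main one,
Eq.~(\ref{main}), bounds the four dipole moments by the correction to the
inclusive width, with constants that cannot be improved. The second,
Eq.~(\ref{arcs}), describes exactly what a measurement at one energy implies at
another. We also evaluate the flavor conserving integrals of Ref.~\cite{MT} in
closed form and correct the treatment of the diagonal pseudoscalar coupling in
that work.

Section II sets out the interactions. The analytical results and their
derivations are given in Sec.~III, their numerical consequences in Sec.~IV, and
our conclusions in Sec.~V.

\section{Overview of unparticles and scalar hidden sectors}

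A spin-0 unparticle is a Hermitian operator $\mathcal O$ of dimension $d>1$ in
a scale invariant sector, which couples to the SM below a scale $\Lambda$. Its
Yukawa interactions are
\begin{equation}
\mathcal L=\Lambda^{1-d}\,\mathcal O\sum_{i,j}\bar f_i
\big(y_L^{ij}P_L+y_R^{ij}P_R\big)f_j,\qquad y_L^{ij}=(y_R^{ji})^*,
\label{lag}
\end{equation}
where the last relation expresses hermiticity. They follow from the gauge
invariant operator $\mathcal O\bar LHe_R$, whose additional Higgs vertices do
not enter our amplitudes at one loop. The diagonal term is
$\mathcal O\,\bar\tau(\lambda_S+i\lambda_P\gamma_5)\tau$ with real
$\lambda_{S,P}$, and we write $y=\lambda_S+i\lambda_P=|y|e^{i\theta}$.
Reference~\cite{MT} omits the factor $i$ in the definition of the pseudoscalar
coupling, so its $\lambda^P_{\tau\tau}$ must be imaginary.

We work to second order in the couplings, where the hidden sector enters only
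through its propagator. Including the factor $\Lambda^{2-2d}$, this is
$\int dM^2\rho(M^2)/(p^2-M^2+i0)$, with
\begin{equation}
\rho(M^2)=\frac{A_d}{2\pi}\frac{(M^2)^{\nu-1}}{\Lambda^{2\nu}},\qquad
A_d=\frac{16\pi^{5/2}}{(2\pi)^{2d}}
\frac{\Gamma(d+\frac12)}{\Gamma(d-1)\Gamma(2d)},\qquad \nu=d-1.
\label{rho}
\end{equation}
Every amplitude is thus an integral over the mass of an ordinary scalar $\phi$
\cite{Stephanov}.

A general singlet sector, even a strongly coupled one, differs only in that
$\rho\ge0$ is arbitrary. It may contain gaps, particles and resonances. For
several operators $\rho$ is a real positive semidefinite matrix, and
diagonalizing it at each $M$ gives independent modes, each with its own $y$.
The flavor conserving effects of any such sector are then described by a
positive measure on the pairs $(M^2,\theta)$,
\begin{equation}
d\kappa=\sum_{\rm modes}\frac{|y|^2}{16\pi^2}\,\rho(M^2)\,dM^2 .
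\end{equation}
Direct couplings of $\mathcal O$ to gauge or Higgs fields, and dipole operators
generated at the scale $\Lambda$, are independent sources of dipole moments and
are not included.

\section{Electromagnetic and weak properties of fermions}

For a fermion of mass $m$ we write the vertex, in units of $e$, as
\begin{equation}
\Gamma^\mu=\gamma^\mu G+\frac{i\sigma^{\mu\nu}q_\nu}{2m}
\big[F_2(s)+i\gamma_5F_3(s)\big]+\dots,\qquad G=g_LP_L+g_RP_R,
\end{equation}
with $q=p'-p$ and $s=q^2$. We define $g_{V,A}=(g_L\pm g_R)/2$, and $\tilde G$
is $G$ with $g_L\leftrightarrow g_R$. For the $Z$ boson,
$g_L=(T_3-Q_fs_W^2)/(s_Wc_W)$, $g_R=-Q_fs_W/c_W$, $a_f^W=F_2(m_Z^2)$ and
$d_f^W=eF_3(m_Z^2)/2m$. For the photon, $g_L=g_R=Q_f$, $a_f=F_2(0)/Q_f$ and
$d_f(s)=eF_3(s)/2m$. We also use
\begin{equation}
k^2=s-4m^2,\qquad \beta=\frac{k}{\sqrt s},\qquad L=\ln\frac{1+\beta}{1-\beta}.
\end{equation}
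For the $\tau$ at the $Z$ pole we take $m=1.777$ GeV, $m_Z=91.188$ GeV and
$s_W^2=0.2315$, so that $g_L=-0.637$, $g_V=-0.0439$, $\beta=0.99924$ and
$L=7.875$.

\subsection{One-loop form factors}

Let $Y=y_LP_L+y_RP_R$ be the vertex that turns $f$ into an internal fermion of
mass $m_i$, and $\bar Y=\gamma^0Y^\dagger\gamma^0$. We assign the Feynman
parameters $\alpha_{1,2}$ to the fermion lines and $x=1-z$ to the scalar, where
$z=\alpha_1+\alpha_2$. The finite part of the vertex is
$(16\pi^2)^{-1}\int d\alpha_1d\alpha_2\,
\bar Y(\sla A'+m_i)\gamma^\mu G(\sla A+m_i)Y/\Delta$, with
\begin{equation}
A=(1-\alpha_1)p-\alpha_2p',\qquad A'=(1-\alpha_2)p'-\alpha_1p,\qquad
\Delta=xM^2+zm_i^2-xzm^2-\alpha_1\alpha_2s-i0.
\end{equation}
After using the Dirac equation and symmetrizing in $\alpha_{1,2}$, the
coefficient of $(p+p')^\mu$ in the numerator is
$-z(mx\bar g+m_ig_V\bar YY)$, where $\bar g=(g_L|y_R|^2+g_R|y_L|^2)/2$. The
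Gordon identities then give
\begin{align}
F_2&=\frac{m}{8\pi^2}\int dM^2\rho\int d\alpha_1d\alpha_2\,\frac z\Delta
\big[mx\bar g+m_ig_V\re(y_L^*y_R)\big],\nonumber\\
F_3&=\frac{m\,m_ig_V}{8\pi^2}\,\im(y_L^*y_R)\int dM^2\rho
\int d\alpha_1d\alpha_2\,\frac z\Delta .
\label{general}
\end{align}
For the density (\ref{rho}) these are the integrals of Ref.~\cite{MT}, up to
sign conventions.

For a diagonal coupling, $m_i=m$ and $y_R=y_L^*=y$. With $\alpha_1=zu$ we
obtain
\begin{gather}
F_2=2g_V\int d\kappa\,\big[(1+\cos2\theta)K_2-K_3\big],\qquad
F_3=2g_V\int d\kappa\,\sin2\theta\,K_2,\label{diag}\\
K_n(s,M^2)=\int_0^1du\int_0^1dz\,
\frac{m^2z^n}{(1-z)M^2+z^2[m^2-su(1-u)]-i0}.\label{Kn}
\end{gather}
Two features differ from the analysis of Ref.~\cite{MT}. The WEDM does not
require LFV, as is already known for the EDM \cite{IltanEDM,BCN}. Also, the
WMDM has no term proportional to $g_A$. Such a term appears in Ref.~\cite{MT}
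because $\lambda^P_{\tau\tau}$ is taken real there, which violates hermiticity.

\subsection{Closed form for an unparticle}

For $1<d<2$ the flavor conserving form factors are
\begin{gather}
F_2=g_VC_\nu\,\frac{3\lambda_S^2-(2d-1)\lambda_P^2}{d+1}\,\Phi(s),\qquad
F_3=2g_VC_\nu\,\lambda_S\lambda_P\,\Phi(s),\label{closed}\\
C_\nu=\frac{A_d\,\mathrm B(2\nu+1,1-\nu)}{16\pi^2\sin\pi\nu}
\Big(\frac{m^2}{\Lambda^2}\Big)^{\nu},\qquad
\Phi(s)={}_2F_1\Big(2-d,1;\frac32;\frac{s+i0}{4m^2}\Big),\nonumber
\end{gather}
where $\mathrm B$ is the beta function. To see this, insert
$\int_0^\infty dM^2(M^2)^{\nu-1}/(xM^2+D)=\pi x^{-\nu}D^{\nu-1}/\sin\pi\nu$ in
Eq.~(\ref{Kn}). The two remaining integrals factorize. The one over $z$ is
$\mathrm B(n+2\nu-1,1-\nu)$, and the one over $u$ is
$\int_0^1du\,[1-su(1-u)/m^2]^{\nu-1}=\Phi(s)$.

All four dipole form factors therefore share one function of $s$, for a quark
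as well as for a lepton. At $s=0$ we recover the MDM of
Refs.~\cite{Liao,MRT}. Above threshold, the connection formula for ${}_2F_1$
gives
\begin{equation}
\Phi(s)=\beta\,\mathrm B(\nu,\nu)\Big(\frac{k^2}{m^2}\Big)^{d-2}e^{i\pi(2-d)}
+\frac{2m^2}{\nu s}\,{}_2F_1\Big(1,\frac12;d;\frac{4m^2}{s}\Big).
\label{phase}
\end{equation}
For the $\tau$ at $s=m_Z^2$ this yields $\re\Phi/\im\Phi=0.73$ at $d=1.7$ and
$-0.27$ at $d=1.4$, and $\re\Phi$ vanishes at $d=1.49$. These values agree with
the numerical results of Ref.~\cite{MT}.

\subsection{Spectral form of the loop functions}

For general spectra we need the following representation:
\begin{gather}
K_2=\int_0^1dv\,h(s,M^2/v),\qquad K_3=\int_0^1dv\,(3v-1)\,h(s,M^2/v),
\label{rep}\\
h(s,w)=2m^2\,\frac{b(w)-b(-k^2-i0)}{w+k^2},\qquad
b(w)=\int_0^\infty\frac{d\xi}{\sqrt{\xi(\xi+4m^2)}}\,\frac{w}{\xi+w}.
\label{hb}
\end{gather}
Elementary integration gives $b(4m^2)=2$ and, for $s>4m^2$,
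\begin{equation}
b(s)=L/\beta,\qquad b(-k^2-i0)=\beta(L-i\pi).
\label{bvals}
\end{equation}

To derive Eq.~(\ref{rep}), set $\mu^2=m^2+(1-z)M^2/z^2$ in Eq.~(\ref{Kn}) and
trade $u$ for $s'=\mu^2/[u(1-u)]$. With $k'^2=s'-4m^2$, this gives
\begin{equation}
K_n=2m^2\int_{4m^2}^\infty\frac{ds'}{\sqrt{s'}\,(s'-s-i0)}
\int\frac{z^{n-1}dz}{\sqrt{k'^2z^2-4(1-z)M^2}},
\end{equation}
where $z$ runs from the positive zero of the radicand to 1. In terms of
$\omega=M^2/k'^2$, the inner integral is $1/k'$ times
\begin{align}
1-\omega\ln(1+1/\omega)&=\int_0^1\frac{v\,dv}{v+\omega}&&(n=2),\nonumber\\
\tfrac12-3\omega+\omega(1+3\omega)\ln(1+1/\omega)
&=\int_0^1\frac{(3v-1)v\,dv}{v+\omega}&&(n=3).
\end{align}
Setting $\xi=k'^2$ and taking partial fractions gives Eqs.~(\ref{rep}) and
(\ref{hb}).

We will use three properties of $b$ on $w>0$. It increases from $b(0)=0$. The
ratio $b(w)/\sqrt w$ decreases, as the rescaling $\xi\to w\xi$ shows. Finally,
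$wb'(w)\le\int_0^\infty d\xi\,w/(\xi+w)^2=1$.

As a check, Eq.~(\ref{rep}) gives
$K_2\simeq(m^2/M^2)[\ln(M^2/s)+\frac12+i\pi]$ for $M^2\gg s\gg m^2$, in
agreement with Ref.~\cite{HL}. This limit also shows that the singularity of
Eq.~(\ref{closed}) at $d=2$ comes from masses $M\gg\Lambda$, where the
effective theory does not apply. It belongs to contact terms \cite{GIR} and is
absent when the spectrum ends at $\Lambda$.

\subsection{Inclusive $Z\to\tau^+\tau^-$ width}

The same couplings correct the chirality conserving part of the vertex, with
no factor of $m^2/m_Z^2$. Since $g_L\ne g_R$, this correction has a logarithmic
divergence. It is absorbed by the operators
$(H^\dagger i\overleftrightarrow D_\mu H)(\bar\psi\gamma^\mu\psi)$ and their
isotriplet partner. We renormalize them in the $\overline{\rm MS}$ scheme at
the scale $\Lambda$ and call their contribution $c$. Including the emission of
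hidden states, and neglecting terms suppressed by powers of $m/m_Z$, we find
\begin{equation}
\frac{\Delta\Gamma_{\tau\tau}}{\Gamma_{\tau\tau}}=c-\delta,\qquad
\delta=\int d\kappa\,W,\qquad W=W_1+\eta W_2,\qquad
\eta=\frac{g_A^2-g_V^2}{g_A^2+g_V^2}=0.989 .
\label{delta}
\end{equation}
Let $\epsilon=M^2/m_Z^2$, $\ell=\ln(1/\epsilon)$ and
$L_\Lambda=\ln(\Lambda^2/m_Z^2)$. For $\epsilon\le1$,
\begin{align}
W_1&=L_\Lambda+\tfrac{10}3-3\epsilon\ell-\tfrac32\epsilon-\tfrac32\epsilon^2
+\tfrac16\epsilon^3,\nonumber\\
W_2&=L_\Lambda+\tfrac{11}6-3\epsilon(1+\epsilon)\ell+\tfrac92\epsilon
-\tfrac{15}2\epsilon^2+\tfrac16\epsilon^3
+2\epsilon^2\int_0^\epsilon\frac{\ln(1/v)}{1+v}\,dv,
\label{Wlight}
\end{align}
whereas for $\epsilon\ge1$,
\begin{equation}
W_1=\ln\frac{\Lambda^2}{M^2}+\frac12,\qquad
W_2=W_1+2\int_0^1dv\,\frac{v^2\ln(\epsilon/v)}{v+\epsilon}.
\label{Wheavy}
\end{equation}

We now derive these expressions for one mode with $\kappa=|y|^2/16\pi^2$. The
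inclusive rate has no mass singularities \cite{KLN}, so we set $m=0$. The
vertex and self-energy diagrams change $G$ by
$\kappa[\tilde G\,V(s)-G\,V(0)]$, where
\begin{equation}
V(s)=\int d\alpha_1d\alpha_2\Big[\ln\frac{\Lambda^2}{\Delta}-1
+\frac{\alpha_1\alpha_2s}{\Delta}\Big],\qquad
\Delta=xM^2-\alpha_1\alpha_2s-i0 .
\end{equation}
The self-energy term is fixed by the Ward identity for $g_L=g_R$. The virtual
correction to the width is thus $-2\kappa[V(0)+\eta\,\re V(m_Z^2)]$. One has
$2V(0)=\ln(\Lambda^2/M^2)+\frac12$ and, for $s<0$,
\begin{equation}
V(s)-V(0)=\int_0^1dv\,\frac{v^2s}{vs+M^2}\,\ln\frac{M^2}{-vs}.
\label{Vs}
\end{equation}
Indeed, integrating either side against $(M^2)^{\nu-1}dM^2$, with $0<\nu<1$,
gives $-\pi^2(-s)^\nu/[(2+\nu)\sin^2\pi\nu]$. Continuation to $s=m_Z^2$ proves
Eq.~(\ref{Wheavy}), since there is no emission for $\epsilon\ge1$.

For $Z\to\tau^-(p_1)\tau^+(p_2)\phi(p_3)$, let $a_j=(p_j+p_3)^2/s$ and
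$a_3=1+\epsilon-a_1-a_2$. The phase space is $a_1a_2\ge\epsilon$, $a_3\ge0$,
with $a_{1,2}>0$, and the amplitude is proportional to
\begin{equation}
T^\mu=\bar u(p_1)\Big[\frac{\sla p_3\gamma^\mu YG}{sa_1}
-\frac{\gamma^\mu\sla p_3\tilde GY}{sa_2}\Big]v(p_2).
\end{equation}
Summing over spins with the projector $-g_{\mu\nu}+q_\mu q_\nu/s$ gives
$|y|^2$ times
\begin{equation}
2(g_L^2+g_R^2)(a_1a_2-\epsilon)\Big(\frac1{a_1^2}+\frac1{a_2^2}\Big)
+8g_Lg_R\frac{(a_1-\epsilon)(a_2-\epsilon)}{a_1a_2}+2(g_L-g_R)^2a_3 .
\end{equation}
The Born result is $2s(g_L^2+g_R^2)$, and the ratio of the three-body and
two-body phase spaces is $s\,da_1da_2/16\pi^2$. The relative emission rate is
therefore $\kappa(R_1+\eta R_2)$, with
\begin{align}
R_1&=\int da_1da_2\Big[\frac{2(a_1a_2-\epsilon)}{a_1^2}+a_3\Big]
=(1+3\epsilon)\ell-\tfrac{17}6+\tfrac32\epsilon+\tfrac32\epsilon^2
-\tfrac16\epsilon^3,\nonumber\\
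R_2&=\int da_1da_2\Big[a_3-\frac{2(a_1-\epsilon)(a_2-\epsilon)}{a_1a_2}\Big]
=\epsilon(5+3\epsilon)\ell-\tfrac56-\tfrac{13}2\epsilon+\tfrac{15}2\epsilon^2
-\tfrac16\epsilon^3-2\epsilon^2U,
\end{align}
where $U=\int_\epsilon^1(da/a)\ln[a(1+\epsilon-a)/\epsilon]$. From
Eq.~(\ref{Vs}),
$2\re V(m_Z^2)=L_\Lambda+1+2\epsilon\ell-2\epsilon+2\epsilon^2J$, with
$J=-\int_0^{1/\epsilon}dv\,\ln v/(1+v)$. Differentiation gives
$d(J+U)/d\epsilon=\ell/(1+\epsilon)$, and $J+U=\pi^2/12$ at $\epsilon=1$.
Hence $J+U$ is the integral in Eq.~(\ref{Wlight}), and that equation follows
from $W_1=2V(0)-R_1$ and $W_2=2\re V-R_2$.

There are two cross-checks. The logarithms of $M$ cancel as $M\to0$, leaving
\begin{equation}
W_0\equiv W(M=0)=(1+\eta)L_\Lambda+\tfrac{10}3+\tfrac{11}6\eta .
\end{equation}
For a vector current, $\eta=-1$, the cutoff drops out and the correction is
$-\frac32\kappa$. This is the ratio of the two-loop Yukawa term to the one-loop
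term in the QED beta function \cite{MV}, as it must be.

\subsection{Bounds on the dipole moments}

Our main result is the following. For any positive measure $d\kappa$ supported
on $M\le\Lambda$, with $\Lambda\ge250$ GeV,
\begin{equation}
|a_\tau^W|\le3|g_V|h_Z\frac{\delta}{W_0},\qquad
|d_\tau^W|\le\frac em|g_V|h_Z\frac{\delta}{W_0},\qquad
|a_\tau|\le3\frac{\delta}{W_0},\qquad
|d_\tau|\le\frac em\frac{\delta}{W_0},
\label{main}
\end{equation}
where $g_V$ is the $Z$ coupling, $a_\tau$ and $d_\tau$ are the static hidden
sector contributions, and
\begin{equation}
h_Z=|h(m_Z^2,0)|=\frac{2m^2}{\beta m_Z^2}\sqrt{L^2+\pi^2}=6.44\times10^{-3}.
\end{equation}
The constants are optimal. A massless scalar, which is the limit $d\to1$ of an
unparticle, saturates the magnetic bounds for $\theta=0$ and the electric ones
for $\theta=\pi/4$.

To prove Eq.~(\ref{main}), insert Eq.~(\ref{rep}) in Eq.~(\ref{diag}). The
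function $h(s,M^2/v)$ has the weight $\sin2\theta$ in $F_3$ and the weight
\begin{equation}
3(1-v)\cos^2\theta+(1-3v)\sin^2\theta
\label{weight}
\end{equation}
in $F_2$. The absolute values of these weights integrate to at most 1 and
$3/2$, respectively. Since $h(0,0)=1$, it is enough to show, for $s=m_Z^2$ and
for $s=0$, that
\begin{equation}
\frac{|h(s,w)|}{|h(s,0)|}\le\frac{W(M^2)}{W_0}
\qquad\text{whenever } w\ge M^2,\ M\le\Lambda .
\label{key}
\end{equation}
We do so by placing a decreasing function between the two sides. With
$r=\sqrt\epsilon$ and $t=\ln\epsilon$, define
\begin{equation}
\Psi(\epsilon)=\frac{1-0.62\,r}{1+\epsilon}\quad(\epsilon\le1),\qquad
\Psi(\epsilon)=\frac{0.38+0.02\,t^2}{1+\epsilon}\quad(\epsilon\ge1).
\end{equation}
This function is continuous and decreasing. On the second branch the latter
follows from $0.08t<0.38+0.02t^2$.

\emph{The form factor lies below $\Psi$.} Let $s=m_Z^2$ and $w=\epsilon s$. We
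have $h=2m^2\mathcal N/(k^2+w)$, with $\mathcal N=b(w)-\beta L+i\pi\beta$ and
$|\mathcal N(0)|=8.47$. Also $k^2/(k^2+w)\le1/(1+\epsilon)$.

If $b(w)\le\beta L$, then $\epsilon\le1$ by Eq.~(\ref{bvals}). The ratio
$\sigma=b(w)/\beta L$ is at least $r$, because $b/\sqrt w$ decreases. From
$\mathcal N=(1-\sigma)\mathcal N(0)+\sigma i\pi\beta$ we get
$|\mathcal N/\mathcal N(0)|\le1-0.62\,r$.

If $b(w)>\beta L$, let $t_+=\max(t,0)$. The inequalities $wb'\le1$ and
$L/\beta-\beta L<0.012$ give $b-\beta L\le0.012+t_+$. Then
$|\mathcal N|\le\pi+(0.012+t_+)^2/2\pi$, and so
$|\mathcal N/\mathcal N(0)|\le0.38+0.02\,t_+^2$. In both cases
$|h(s,w)/h(s,0)|\le\Psi(\epsilon)$.

\emph{The width lies above $\Psi$.} Note that $W_0/(1+\eta)$ is between
$L_\Lambda+2.58$ and $L_\Lambda+2.6$, and that $L_\Lambda\ge2.017$. For
$\epsilon\le1$, we drop the positive integral in Eq.~(\ref{Wlight}) and use
$\epsilon\ell\le1-\epsilon$. Each $W_j$ then falls short of its value at $M=0$
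by at most $3\epsilon(1+\ell)$, so
\begin{equation}
W\ge W_0-3(1+\eta)\,\epsilon(1+\ell),\qquad
1-W/W_0\le0.653\,r^2(1-2\ln r).
\label{Wlow}
\end{equation}
It follows that $W/W_0\ge\Psi$ provided
\begin{equation}
0.653\,(1+r^2)\,r(1-2\ln r)\le r+0.62 .
\end{equation}
The concave function $r(1-2\ln r)$ is bounded by $0.8+0.84r$, from its tangent
at $r=0.4$, and by $1.22$, from its maximum. We use the first bound on
$[0,\frac12]$ and the second on $[\frac12,1]$. The left side becomes convex on
each interval, so it suffices to check $r=0,\frac12,1$. There the inequality
reads $0.53<0.62$, $1.00<1.12$ and $1.60<1.62$.

For $\epsilon\ge1$ the integral in Eq.~(\ref{Wheavy}) is positive and
$t\le L_\Lambda$. Hence
\begin{equation}
\frac W{W_0}\ge\frac{L_\Lambda-t+\frac12}{L_\Lambda+2.6}
\ge\frac1{2(t+2.6)}\ge\Psi(\epsilon).
\label{Whigh}
\end{equation}
The last step holds because
$2(t+2.6)(0.38+0.02t^2)=1.976+0.76t+0.104t^2+0.04t^3$ is bounded term by term
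by the Taylor series of $1+e^t$. This proves Eq.~(\ref{key}) for $s=m_Z^2$.

\emph{The static moments.} With $\zeta=\sqrt w/2m$ we have
$h(0,w)=(1-b/2)/(1-\zeta^2)>0$. Since $b/\sqrt w$ decreases, $b/2\ge\zeta$ for
$\zeta\le1$ and $b/2\le\zeta$ for $\zeta\ge1$. In either case
$h(0,w)\le1/(1+\zeta)$, which is at most $1/(1+25r)$ when $w\ge M^2$. This is
below $\Psi$ for $\epsilon\le1$ and below $1/[2(t+2.6)]$ for $\epsilon\ge1$,
which completes the proof.

\subsection{Form factors at different energies}

We now consider a single operator, so that $\theta$ is fixed, with an arbitrary
density $\rho$ for which the integrals converge. Neither $\Lambda$ nor $c$
plays a role here. Let $f=F_3/(g_V\sin2\theta)$, which is the same function for
the photon and the $Z$ boson. Everything below also holds for $f=F_2/g_V$ when
$\theta=0$, because the weight (\ref{weight}) is then positive.

By Eqs.~(\ref{rep})--(\ref{bvals}), there is a positive measure $d\chi(w)$ such
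that, for $s>4m^2$,
\begin{equation}
\mathcal X\equiv\frac{\im f}{\pi\beta}=\int\frac{d\chi(w)}{k^2+w},\qquad
\mathcal Y\equiv\re f+\frac L\pi\,\im f=\int\frac{b(w)\,d\chi(w)}{k^2+w}.
\end{equation}
For $s_2>s_1$, the ratios $\mathcal X_2/\mathcal X_1$ and
$\mathcal Y_2/\mathcal Y_1$ are averages of the increasing function
$(k_1^2+w)/(k_2^2+w)$. Their weights differ by the increasing factor $b$.
Therefore
\begin{equation}
\frac{k_1^2}{k_2^2}\le\frac{\mathcal X_2}{\mathcal X_1}
\le\frac{\mathcal Y_2}{\mathcal Y_1}\le1 ,
\label{chain}
\end{equation}
and the outer values are approached for $M\to0$ and $M\to\infty$.

The complete allowed region can also be found. Let $Z_j(M)$ be the value of
$f(s_j)$ for one particle of mass $M$. As $M\to\infty$ its shape tends to a
real constant, which we include in the spectrum by setting $Z_j(\infty)=1$.
Then $\arg Z_1(M)$ decreases strictly from $\pi-\arctan(\pi/L_1)$ to 0, so each
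admissible $f(s_1)\neq0$ has the phase of exactly one mass $M_*$. \emph{The set
of possible values of $f(s_2)$ is the convex hull of the two arcs}
\begin{equation}
f(s_2)=c_aZ_2(M_a)+c_bZ_2(M_b),\qquad
(M_a,M_b)=\begin{cases}(0,M),&M_*\le M\le\infty,\\
(M,\infty),&0\le M\le M_*,\end{cases}
\label{arcs}
\end{equation}
\emph{where $c_{a,b}\ge0$ solve $c_aZ_1(M_a)+c_bZ_1(M_b)=f(s_1)$.} More
generally, for $N$ distinct energies, the boundary of the allowed set of
$(f(s_1),\dots,f(s_N))$ is reached only by discrete spectra with
\begin{equation}
2n_{\rm int}+n_{\rm end}\le2N-1 .
\label{count}
\end{equation}
Here $n_{\rm int}$ counts the masses in $(0,\infty)$, and $n_{\rm end}$ counts
those equal to $0$ or $\infty$.

The proof follows the Markov--Krein treatment of moment problems \cite{Karlin},
and what must be supplied is a count of zeros. A nonzero real linear functional
of the $\mathcal X_j$ and $\mathcal Y_j$, evaluated on $h(\cdot,w)$, has the
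form
\begin{equation}
\hat g(w)=\frac{\mathcal P(w)+\mathcal Q(w)b(w)}{\prod_j(k_j^2+w)},
\end{equation}
with polynomials $\mathcal P$ and $\mathcal Q$ of degree at most $N-1$. It
vanishes on the constant form factor exactly when the coefficient of $w^{N-1}$
in $\mathcal Q$ is zero, and we count this as a zero at infinity.

If $\mathcal Q=0$, there are at most $N$ zeros in $[0,\infty]$. Otherwise let
$n=\deg\mathcal Q$, and suppose that $\hat g$ has $N+n+1$ zeros
$w_i\in[0,\infty)$, counted with multiplicity in the interior and once at the
origin. Take the divided difference of $\mathcal{QP}+\mathcal Q^2b$ on these
nodes. It annihilates $\mathcal{QP}$ and the polynomial part of
$\mathcal Q(w)^2w/(\xi+w)$, and by Eq.~(\ref{hb}) it leaves
\begin{equation}
0=\int_0^\infty\frac{d\xi}{\sqrt{\xi(\xi+4m^2)}}\,
\frac{\xi\,\mathcal Q(-\xi)^2}{\prod_i(\xi+w_i)},
\end{equation}
which is impossible. Hence $\hat g$ has at most $2N-1$ zeros in $[0,\infty]$.

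For a particle of mass $M$, the functional is proportional to
$g(M^2)=M^2\int_{M^2}^\infty dw\,\hat g(w)/w^2$. The function $g/M^2$ vanishes
at infinity and has derivative $-\hat g/M^4$. By Rolle's theorem, $g$ has no
more interior zeros than $\hat g$, and $g(0)=\hat g(0)$. For the weight
$3(1-v)$ the same argument is applied twice. Thus $g$ also has at most $2N-1$
zeros. For $N=1$ this says that no two masses give the same phase, which proves
the monotonicity of $\arg Z_1$.

When normalized by $\mathcal X_1+\mathcal Y_1$, the one-particle values form a
compact curve, and the allowed set is the cone over its convex hull. At a
boundary point there is a supporting functional $g\ge0$, which must vanish at
every mass present. Its interior zeros are at least double, which gives
Eq.~(\ref{count}). For $N=2$, the slice at fixed $f(s_1)$ is compact and
convex, and its boundary lies in that of the cone. The boundary therefore lies
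on the arcs (\ref{arcs}). Since the arcs are attainable, the slice is their
convex hull.

\section{Numerical analysis and discussion}

LEP measured $\Gamma_{\tau\tau}/\Gamma_{ee}=1.0019\pm0.0032$ \cite{LEP}, while
the SM value is $0.9977$ because of the $\tau$ mass. Assuming that the electron
width is unchanged, $c-\delta=(4.2\pm3.2)\times10^{-3}$. For $c=0$ and a flat
prior on $\delta\ge0$, we obtain
\begin{equation}
\delta<4.1\times10^{-3}\qquad(95\%\ \text{probability}).
\label{lep}
\end{equation}
If events with hidden radiation are selected less efficiently than ordinary
$\tau$ pairs, the observed deficit is larger than $\delta$ and the limit is
conservative. Table~\ref{tab} shows the consequences of Eqs.~(\ref{main}) and
(\ref{lep}).

Equation~(\ref{main}) involves no assumption about $c$, but the table does. It
remains valid for $c\le0$. This is the sign of the tree-level term when
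Eq.~(\ref{lag}) arises from mixing with a vectorlike copy of $\tau_R$ or of the
lepton doublet, since the mixing reduces $|g_L|$ or $|g_R|$ \cite{Aguila}. A
finite matching term proportional to $\int d\kappa$ acts as a change of
$\Lambda$ inside the logarithm, and the rows of the table show the size of such
an effect. A limit can be evaded by a large factor only if a positive $c$
cancels most of $\delta$.

\begin{table}[htb]
\begin{tabular}{|c|c|ccc|cc|}
\hline
$\Lambda$ (TeV)&$W_0$&$|a_\tau^W|$&$2m|d_\tau^W|/e$&$|d_\tau^W|$ ($e$ cm)
&$|a_\tau|$&$|d_\tau|$ ($e$ cm)\\
\hline
0.25&9.16&$3.8\times10^{-7}$&$2.5\times10^{-7}$&$1.4\times10^{-21}$
&$1.3\times10^{-3}$&$5.0\times10^{-18}$\\
1&14.7&$2.4\times10^{-7}$&$1.6\times10^{-7}$&$8.8\times10^{-22}$
&$8.4\times10^{-4}$&$3.1\times10^{-18}$\\
10&23.8&$1.5\times10^{-7}$&$9.7\times10^{-8}$&$5.4\times10^{-22}$
&$5.2\times10^{-4}$&$1.9\times10^{-18}$\\
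\hline
\end{tabular}
\caption{Upper limits on the one-loop contribution of any flavor conserving
singlet scalar sector with masses below $\Lambda$, for $c\le0$. They include
unparticles of every dimension $d>1$, with or without a mass gap.}
\label{tab}
\end{table}

It is instructive to revisit the two benchmarks of Ref.~\cite{MT}:
\begin{itemize}
\item I: $d=1.7$, $\Lambda=1$ TeV and $\lambda_S=\lambda_P=1.6$.
\item II: $d=1.4$, $\Lambda=10$ TeV and $\lambda_S=\lambda_P=1$.
\end{itemize}
Equation~(\ref{Wlow}) gives $W\ge(1+\eta)(L_\Lambda-\frac12)$ for $M\le m_Z$.
Combining this with Eq.~(\ref{Wheavy}) and integrating up to $\Lambda$, we find
\begin{equation}
\delta\ge(1+\eta)\frac{|y|^2A_d}{32\pi^3\nu}\Big[\frac1\nu+\frac12
-\Big(1+\frac1\nu\Big)\Big(\frac{m_Z^2}{\Lambda^2}\Big)^\nu\Big].
\end{equation}
The right side is $4.2\times10^{-3}$ for I and $1.2\times10^{-2}$ for II. For
$c=0$, the first benchmark is at the limit and the second is excluded.

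\subsection{$\tau$ magnetic and electric dipole moments}

For $\Lambda\ge1$ TeV the hidden contribution to the MDM is smaller than the SM
value, $1.18\times10^{-3}$, and than the CMS uncertainty. The larger values
found in Ref.~\cite{MT} near $d=2$ come from masses above the cutoff. Our limit
on the EDM is weaker than the value $4.1\times10^{-19}\ecm$ inferred from the
electron EDM \cite{Ema,Du}. That value assumes a pointlike $\tau$ dipole,
however, and does not apply directly to light states.

\subsection{$\tau$ weak magnetic dipole moment}

For $\Lambda=1$ TeV, the limit on $|a_\tau^W|$ is more than 4000 times lower
than the direct limits (\ref{aleph}) and about nine times lower than the SM
value. A measurement that reached the SM prediction with a precision of
$10^{-6}$ would thus be insensitive to this whole class of models.

With the spectrum extended to infinity, as in Ref.~\cite{MT},
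Eqs.~(\ref{closed}) and (\ref{phase}) give
$a_\tau^W=-(1.1+1.5i)\times10^{-9}$ for benchmark I and
$(0.67-2.4i)\times10^{-9}$ for benchmark II. These are an order of magnitude
below the totals quoted there. The reason is the non-Hermitian interference
term, which for equal couplings is $|g_A/g_V|=13.5$ times the physical result.

\subsection{$\tau$ weak electric dipole moment}

For the two benchmarks, Eq.~(\ref{closed}) gives
$d_\tau^W=-(5.4+7.4i)\times10^{-23}\ecm$ and $(1.5-5.4i)\times10^{-23}\ecm$,
without LFV. No change of spectrum, phases or number of operators can raise the
WEDM above the entries of Table~\ref{tab}. Even for $\Lambda=250$ GeV, the
limit on $2m|d_\tau^W|/e$ is below the projected FCC-ee error of
$4.5\times10^{-7}$ \cite{DuZ}. Within the stated assumptions, a WEDM observed
there would need a different origin.

For a single operator there are also tests that do not depend on $c$. Taking
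$s_1=s_B$ and $s_2=m_Z^2$ in Eq.~(\ref{chain}) gives
\begin{equation}
5.5\times10^{-4}\le\frac{\im d_\tau^W}{\im d_\tau(s_B)}\le4.7\times10^{-2}.
\end{equation}
This relation is also unaffected by a pointlike dipole, which is real. The 95\%
confidence interval from Eq.~(\ref{belle}) then implies
$|\im d_\tau^W|<4.8\times10^{-19}\ecm$, which is 23 times lower than the ALEPH
limit. In the absence of a pointlike dipole, the phase of $d_\tau(s_B)$ must
lie between $0$ and $138^\circ$, up to an overall sign. A measurement of
$d_\tau(s_B)$ at Belle II would confine $d_\tau^W$ to the region (\ref{arcs}).

\subsection{Flavor changing contributions}

For a gapless unparticle, the LFV couplings are limited by the $\tau$ lifetime.
Let $S=|y_L|^2+|y_R|^2$ for $i=e,\mu$, and neglect $m_i$ except where it is an
overall factor. Integrating
$\Gamma(\tau\to f_i\phi)=Sm(1-M^2/m^2)^2/32\pi$ with the density (\ref{rho})
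gives
\begin{equation}
\Gamma_i=\frac{S\,m}{16\pi\,\nu(\nu+1)(\nu+2)}\,\frac{A_d}{2\pi}
\Big(\frac{m^2}{\Lambda^2}\Big)^\nu .
\end{equation}
In Eq.~(\ref{general}) we have $\Delta=xM^2+D$ with $|D|\ge\alpha_1\alpha_2s$.
The mass integral is proportional to $D^{\nu-1}$, so for $0<\nu<1$
\begin{equation}
\Big|\int dM^2\rho\int d\alpha_1d\alpha_2\,\frac{z\,x^j}{\Delta}\Big|
\le\frac{A_d}{2\pi}\,\frac{s^{\nu-1}}{\Lambda^{2\nu}}\,
\frac{2\pi^2}{(1+\nu)\sin^2\pi\nu},\qquad j=0,1.
\end{equation}
Using $|\bar g|\le|g_L|S/2$, $|y_Ly_R|\le S/2$ and
$\Gamma_e+\Gamma_\mu\le\Gamma_\tau=2.27\times10^{-12}$ GeV, we obtain
\begin{equation}
|F_2|\le\Big(|g_L|+|g_V|\frac{m_\mu}m\Big)\mathcal B,\qquad
|F_3|\le|g_V|\frac{m_\mu}{m}\,\mathcal B,\qquad
\mathcal B=2\pi\frac{\Gamma_\tau}{m}\,\frac{\nu(\nu+2)}{\sin^2\pi\nu}
\Big(\frac{m^2}{m_Z^2}\Big)^{1-\nu}.
\end{equation}
For $1.1\le d\le1.9$, $\mathcal B\le1.0\times10^{-10}$. The LFV contributions
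then satisfy $|a_\tau^W|<7\times10^{-11}$ and
$|d_\tau^W|<1.5\times10^{-27}\ecm$, for any $\Lambda$ and any couplings. The
flavor conserving WEDM of the benchmarks is more than four orders of magnitude
larger. This argument does not cover LFV couplings when the mass gap exceeds
$m$.

\section{Conclusions}

We have obtained the flavor conserving unparticle contribution to the dipole
form factors of a fermion in closed form, and extended the analysis to an
arbitrary singlet scalar sector. In every such sector the $\tau$ dipole moments
are bounded by the correction to the inclusive $Z\to\tau^+\tau^-$ width, and a
massless scalar saturates the bounds. For a cutoff of 1 TeV, LEP data give
$|a_\tau^W|<2.4\times10^{-7}$ and $|d_\tau^W|<8.8\times10^{-22}\ecm$. These
numbers refer to the one-loop Yukawa contribution and assume that no contact
term cancels the correction to the width. Without the latter assumption, and
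for a single operator, we have determined the exact range of the WEDM allowed
by the electric form factor at another energy, which gives Belle II and a
future $Z$ factory a joint test that is independent of the hidden spectrum.

\end{document}
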